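# The partial-swap majorization theorem follows from positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the majorization theorem of Audenaert, Datta and Ozols, including the cases of equality found by Carlen, Lieb and Loss, on any separable Hilbert space. After each input is replaced by an operator of rank at most $k$, the $k$th majorization inequality reduces to the fact that compressing a positive operator cannot increase its trace. In a separate section, the same replacement is used to prove Ozols's conjectured extension to three states.

## 1. The theorem and earlier work

Let $H$ be a separable complex Hilbert space. A *state* is a positive operator of trace one, and all projections are orthogonal. For a positive compact operator $X$, let $\lambda(X)=(\lambda_j(X))_j$ list its largest, second largest, … eigenvalues, with multiplicity, and put
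$$s_k(X)=\lambda_1(X)+\dots+\lambda_k(X).$$
Eigenvalue indices run over the positive integers not exceeding $\dim H$. For non-increasing sequences with the same finite sum, $x\prec y$ means that $x_1+\dots+x_k\le y_1+\dots+y_k$ for every $k$.

Fix $t\in[0,1]$. For bounded self-adjoint operators $A,B$, define
$$A\star B=tA+(1-t)B+i\sqrt{t(1-t)}\,(AB-BA).$$
On states, this is the partial swap operation of [1]. That paper has the opposite sign on the commutator, which amounts to exchanging $(A,t)$ with $(B,1-t)$.

**Theorem 1** ([1], [2]). *For all states $\rho,\sigma$ on $H$,*
$$\lambda(\rho\star\sigma)\prec t\lambda(\rho)+(1-t)\lambda(\sigma).$$
*For $0<t<1$, the two sequences are equal if and only if there are orthonormal vectors $\phi_j$ such that*
$$\rho\phi_j=\lambda_j(\rho)\phi_j,\qquad \sigma\phi_j=\lambda_j(\sigma)\phi_j\qquad\text{for all } j. \tag{1}$$
*These vectors, together with common null vectors of $\rho$ and $\sigma$ if necessary, form an orthonormal basis of $H$.*

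For $t\in\{0,1\}$ the two sequences are always equal. The extra null vectors are discussed in Section 3.

**Earlier work.** Audenaert, Datta and Ozols [1] proved the majorization in finite dimensions and derived their entropy power inequalities from it. Carlen, Lieb and Loss [2] gave a much shorter proof for separable $H$ and determined the cases of equality. Theirs is the simplest earlier proof that I know. It first bounds the largest eigenvalue and then applies that bound to induced operators on each exterior power $\bigwedge^kH$. Ozols [3] defined a version of $\star$ for three states and conjectured the corresponding entropy inequality. I know of no earlier proof of that conjecture.

**What is new.** The proof of Theorem 1 in Section 2 is new. It stays in $H$, needs neither exterior powers nor a preliminary bound on the largest eigenvalue, and reads the cases of equality off the same line that proves the inequality. Section 4 uses the same idea to prove Ozols's conjecture and is not needed for Theorem 1.

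## 2. Proof of Theorem 1

We use two elementary facts. The first is Ky Fan's inequality [4]: if $E$ is a projection of rank at most $k$, then
$$\operatorname{Tr}(E\rho)\le s_k(\rho). \tag{2}$$
Indeed, computed in an eigenbasis of $\rho$, the trace is $\sum_j w_j\lambda_j(\rho)$ with $0\le w_j\le1$ and $\sum_jw_j\le k$.

The second is that $\star$ preserves positivity. If $0\le A,B\le I$ and $Z=\sqrt t\,A+i\sqrt{1-t}\,B$, then
$$A\star B=t(A-A^2)+(1-t)(B-B^2)+Z^*Z\ \ge\ Z^*Z\ \ge\ 0. \tag{3}$$
Since the commutator $\rho\sigma-\sigma\rho$ has trace zero, $\rho\star\sigma$ is a state. So both sequences in the theorem sum to one.

**The inequality.** Choose orthonormal eigenvectors $\phi_j$ of $\rho\star\sigma$ with eigenvalues $\lambda_j(\rho\star\sigma)$. Let $P=P_k$ be the projection onto the span of $\phi_1,\dots,\phi_k$. Let $E$ be the projection onto the range of $\rho^{1/2}P$, and put
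$$A=\rho^{1/2}E\rho^{1/2}.$$
Since $E\rho^{1/2}P=\rho^{1/2}P$ and $E$ has rank at most $k$, we have, using (2),
$$0\le A\le\rho,\qquad AP=\rho P,\qquad \operatorname{Tr}A=\operatorname{Tr}(E\rho)\le s_k(\rho). \tag{4}$$
Define $B$ from $\sigma$ in the same way.

Now $P\rho\sigma P=(\rho P)^*(\sigma P)=PABP$, and likewise for the other terms of $\rho\star\sigma$. Hence $P(\rho\star\sigma)P=P(A\star B)P$. Since $A\star B\ge0$,
$$
\begin{aligned}
s_k(\rho\star\sigma)=\operatorname{Tr}\big(P(A\star B)P\big)&\le\operatorname{Tr}(A\star B)\\
&=t\operatorname{Tr}A+(1-t)\operatorname{Tr}B\le t\,s_k(\rho)+(1-t)\,s_k(\sigma).
\end{aligned}\tag{5}
$$
This is the majorization.

**Equality.** Let $0<t<1$, and suppose that equality holds in (5) for every $k$. Equality in the first inequality means that $\langle v,(A\star B)v\rangle=0$ for all $v\in\ker P$, so $Zv=0$ by (3). The real part of $\langle v,Zv\rangle$ is $\sqrt t\,\langle v,Av\rangle$, and $A\ge0$, so $Av=0$. Therefore
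$$A=AP=\rho P.$$
In particular $\rho P$ is self-adjoint, so $\rho$ commutes with $P=P_k$. Equality in the second inequality of (5) gives $\operatorname{Tr}(\rho P_k)=s_k(\rho)$.

Put $P_0=0$ and $s_0=0$. Then $\rho$ commutes with $P_k-P_{k-1}$, the projection onto $\phi_k$. So $\phi_k$ is an eigenvector of $\rho$ with eigenvalue $s_k(\rho)-s_{k-1}(\rho)=\lambda_k(\rho)$. The same argument with the imaginary part of $\langle v,Zv\rangle$ applies to $\sigma$. This proves (1).

Conversely, (1) makes $\phi_j$ an eigenvector of the state $\rho\star\sigma$ with eigenvalue $t\lambda_j(\rho)+(1-t)\lambda_j(\sigma)$. These numbers are non-increasing and sum to one, so they form $\lambda(\rho\star\sigma)$.

Finally, the vectors in (1) account for the full traces of $\rho$ and $\sigma$, so both states vanish on their orthogonal complement. ∎

## 3. Comments on the proof

**Sources of the ingredients.** The completion of the square in (3) is not new. It is used in [2] for the shifted operators $\lambda_1(A)I-A$ and $\lambda_1(B)I-B$, and I believe it goes back to [1].

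The operator $A$ in (4) is also classical. It is the Nyström approximation of $\rho$ (see [5]), and $\rho-A$ is a Schur complement, or shorted operator [6]. The new observation is that passing from $(\rho,\sigma)$ to $(A,B)$ leaves $P(\rho\star\sigma)P$ unchanged, so that positivity alone gives the majorization.

**Comparison with [2].** After completing the square, the proof in [2] has three further stages.

1. It establishes a lemma on the largest eigenvalue, with its own analysis of equality.
2. It constructs operators $\rho^{[k]}$ on $\bigwedge^kH$ and uses their spectrum, their contractivity, and the identity $[\rho^{[k]},\sigma^{[k]}]=[\rho,\sigma]^{[k]}$.
3. It passes from common eigenvectors in the spaces $\bigwedge^kH$ to common ordered eigenvectors in $H$. The arXiv version leaves this step to the reader. It needs an argument when eigenvalues repeat, since a top eigenvector need not then be a wedge product.

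Here (4) and (5) replace the first two stages. The third does not arise, because the common eigenvectors are the $\phi_j$ chosen at the start. Repeated eigenvalues, singular states and infinite dimension need no separate treatment.

**The basis in the equality statement.** In [2] the vectors in (1) are themselves called a basis. They are automatically a basis if $\dim H<\infty$ or if $\rho+\sigma$ is injective. If $\rho+\sigma$ has finite rank $r$, we obtain a basis satisfying (1) by taking the $\phi_j$ with $j>r$ to be an orthonormal basis of its kernel.

In the remaining case, $\rho+\sigma$ has infinite rank and a nonzero kernel. Every vector in (1) then lies in the range of $\rho+\sigma$, so null vectors must be added, even when $\rho=\sigma$. Thus the wording of Theorem 1 loses nothing.

## 4. A further application: three states

For a permutation $\pi$ of $\{1,2,3\}$, let $W_\pi$ be the unitary on $H^{\otimes3}$ that moves the $j$th factor to position $\pi(j)$. Ozols [3] considers unitaries of the form $U=\sum_\pi z_\pi W_\pi$, with $z_\pi\in\mathbb C$, and combines three states into
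$$\tau=\operatorname{Tr}_{2,3}\big[U(\rho_1\otimes\rho_2\otimes\rho_3)U^*\big].$$

Write $U=U_1+U_2+U_3$, where $U_j$ consists of the two terms with $\pi(j)=1$. Ozols's independence condition requires the two coefficients $z,z'$ in each $U_j$ to satisfy $\operatorname{Re}(\bar zz')=0$. His probability weights are then $p_j=|z|^2+|z'|^2$. The two permutations in $U_j$ differ by a transposition, so the cross terms in $U_j^*U_j$ cancel. Hence
$$U_j^*U_j=p_jI,\qquad p_1+p_2+p_3=1. \tag{6}$$

**Theorem 2.** *Let $U=\sum_\pi z_\pi W_\pi$ be unitary and satisfy (6). Then, for all states $\rho_1,\rho_2,\rho_3$ on $H$,*
$$\lambda(\tau)\prec p_1\lambda(\rho_1)+p_2\lambda(\rho_2)+p_3\lambda(\rho_3).$$

*Proof.* Both sequences sum to one. Fix $k$, choose a projection $P$ of rank $k$ with $\operatorname{Tr}(P\tau)=s_k(\tau)$, and put $\Pi=P\otimes I\otimes I$.

For $S\subseteq\{1,2,3\}$, write $p(S)=\sum_{j\in S}p_j$. Let $H_S$ be the tensor product whose $j$th factor is $\operatorname{ran}P$ for $j\in S$ and $\ker P$ otherwise. Then $H^{\otimes3}$ is the orthogonal sum of the $H_S$, and $W_\pi H_S=H_{\pi(S)}$. In particular, $\Pi U$ preserves each of the spaces $\bigoplus_{|S|=m}H_S$.

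For $\psi\in H_S$,
$$\Pi U\psi=\sum_{j\in S}U_j\psi,\qquad (I-\Pi)U\psi=\sum_{j\notin S}U_j\psi.$$
The squared norms of these two vectors add up to $\|\psi\|^2$, and one of the two sums has at most one term. So (6) gives
$$\|\Pi U\psi\|^2=p(S)\|\psi\|^2\qquad\text{for }\psi\in H_S. \tag{7}$$

We claim that, for every $T\subseteq\{1,2,3\}$,
$$\|\Pi U\psi\|^2\le p(T)\|\psi\|^2\qquad\text{for }\psi\in\bigoplus_{S\subseteq T}H_S. \tag{8}$$
If $|T|=3$, this holds because $p(T)=1$. If $|T|\le2$, distinct subsets of $T$ of the same size are disjoint, so their weights sum to at most $p(T)$. Write $\psi=\sum_{S\subseteq T}\psi_S$ with $\psi_S\in H_S$. The vectors $\Pi U\psi_S$ belonging to sets of different sizes are orthogonal. By (7) and the Cauchy–Schwarz inequality,
$$\|\Pi U\psi\|^2\le\sum_m\Big(\sum_{S\subseteq T,\ |S|=m}\sqrt{p(S)}\,\|\psi_S\|\Big)^2\le p(T)\|\psi\|^2.$$
This proves (8).

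Now construct $A_j$ from $\rho_j$ and $P$ as in (4), and expand
$$\rho_1\otimes\rho_2\otimes\rho_3=\sum_T\omega_T,$$
where the $j$th factor of $\omega_T$ is $A_j$ for $j\in T$ and $\rho_j-A_j$ otherwise. By (4), $\rho_j-A_j$ is positive and has range in $\ker P$. Thus $\omega_T$ is positive and has range in $\bigoplus_{S\subseteq T}H_S$. Applying (8) to its spectral decomposition gives
$$
s_k(\tau)=\sum_T\operatorname{Tr}(\Pi U\omega_TU^*)\le\sum_Tp(T)\operatorname{Tr}\omega_T=\sum_jp_j\operatorname{Tr}A_j\le\sum_jp_j\,s_k(\rho_j).
$$
The second equality uses $\sum_{T\ni j}\operatorname{Tr}\omega_T=\operatorname{Tr}A_j$. ∎

**Corollary** (the conjecture in [3, Section 6]). *Let $\dim H<\infty$, and let $f$ be a real concave function on states that is a symmetric function of the eigenvalues. Then*
$$f(\tau)\ge p_1f(\rho_1)+p_2f(\rho_2)+p_3f(\rho_3).$$

*Proof.* The function $g(x)=f(\operatorname{diag}x)$ is concave and symmetric on probability vectors. If $x\prec y$, then $x$ is a convex combination of permutations of $y$ [7, Theorem II.1.10], so $g(x)\ge g(y)$. By Theorem 2 and concavity,
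$$f(\tau)=g(\lambda(\tau))\ge g\Big(\sum_jp_j\lambda(\rho_j)\Big)\ge\sum_jp_jf(\rho_j).$$
∎

## References

[1] K. Audenaert, N. Datta and M. Ozols, *Entropy power inequalities for qudits*, J. Math. Phys. **57** (2016), 052202. arXiv:1503.04213.

[2] E. A. Carlen, E. H. Lieb and M. Loss, *On a quantum entropy power inequality of Audenaert, Datta, and Ozols*, J. Math. Phys. **57** (2016), 062203. arXiv:1603.07043.

[3] M. Ozols, *How to combine three quantum states*, arXiv:1508.00860.

[4] K. Fan, *On a theorem of Weyl concerning eigenvalues of linear transformations. I*, Proc. Nat. Acad. Sci. USA **35** (1949), 652–655.

[5] A. Gittens and M. W. Mahoney, *Revisiting the Nyström method for improved large-scale machine learning*, J. Mach. Learn. Res. **17** (2016), 1–65.

[6] W. N. Anderson, Jr. and G. E. Trapp, *Shorted operators. II*, SIAM J. Appl. Math. **28** (1975), 60–71.

[7] R. Bhatia, *Matrix Analysis*, Graduate Texts in Mathematics 169, Springer, 1997.
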